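\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\hat{\mathbb{Z}}_p}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the Cayley isomorphism property\\ for $Q\times\Z_p$ and $\Z_2^3\times\Z_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Somlai showed that $Q\times\Z_p$ and $\Z_2^3\times\Z_p$ are DCI-groups when $p>3$ is a prime. We give a short, self-contained proof that treats the two groups together and needs only Sylow's theorems and elementary facts about $p$-groups.
\end{abstract}

\section{Introduction}\label{intro}

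For a subset $S$ of a finite group $G$, the Cayley graph $\Cay(G,S)$ is the directed graph on $G$ with an arc from $g$ to $h$ whenever $g^{-1}h\in S$. (The convention $gh^{-1}\in S$ gives an isomorphic graph, by inverting the vertices.) Left multiplications are automorphisms of this graph, and each $\mu\in\Aut(G)$ maps it isomorphically onto $\Cay(G,\mu(S))$. One calls $G$ a DCI-group if, conversely, $\Cay(G,S)\cong\Cay(G,T)$ always implies that $T=\mu(S)$ for some $\mu\in\Aut(G)$. The notion goes back to Babai \cite{Babai}, and P\'alfy \cite{Palfy} describes the present state of the classification of these groups.

Let $Q$ be the quaternion group of order $8$. We reprove the following theorem of Somlai \cite{Somlai}, whose abelian half is due to Dobson and Spiga \cite{DS}.

\begin{Thm}\label{main}
If $p>3$ is a prime and $R$ is $Q$ or $\Z_2^3$, then $R\times\Z_p$ is a DCI-group.
\end{Thm}

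The proof in \cite{Somlai} conjugates one regular group of automorphisms to another. It lists the relevant regular subgroups of a Sylow $2$-subgroup of $\Sym(8)$, works in their $2$-closure, and lifts permutations from a quotient by a case analysis of an auxiliary graph. For $p=5,7$ it also needs an imprimitivity result of Li, Lu and P\'alfy \cite{LLP}, a theorem of Jordan, and an analysis of the possible block systems.

Later work treats larger families with further machinery. Somlai and Muzychuk \cite{SM} and Kov\'acs and Ryabov \cite{KR} extend the abelian case using Schur rings. Dobson, Morris, Muzychuk and Spiga \cite{DMMS} construct block systems for a family containing our groups, using the classification of $2$-transitive groups. Dobson and Morris \cite{DM} study groups with a cyclic subgroup of index $2$ by means of the $5/2$-closure.

We keep the following ideas from \cite{Somlai}: applying Sylow's theorem first for $p$ and then for $2$, treating an orbit of length $p^2$ separately, and reducing the problem on eight points to one transposition. Lemma \ref{sylow} is the standard Sylow argument for groups of prime order (compare \cite{Babai}), and Lemma \ref{eight} is a version of a computation in \cite[Section 3]{Somlai}, here proved without listing permutations.

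The simplification comes from two changes. First, we never construct a conjugating graph automorphism. We put the given isomorphism into a normal form and read off the group automorphism from a single identity. Second, we show by counting that an orbit of length $p^2$ forces the connection set to be described by just two subsets of $\Z_p$, which the graph then determines up to a common multiplier. No result from the papers above is used.

Section \ref{notation} fixes the notation and Section \ref{ideas} contains two lemmas. Theorem \ref{main} is proved for $p>8$ in Section \ref{large}, and for the two remaining primes in Section \ref{small}.

\section{Technical details}\label{notation}

Throughout, $G=R\times\Z_p$ is as in Theorem \ref{main}. We write $R$ multiplicatively and $\Z_p$ additively, and compose maps from right to left. The sets $B_x=\{x\}\times\Z_p$, for $x\in R$, are called \emph{fibres}. We denote by $\hat R$ the group of maps $(x,u)\mapsto(rx,u)$ and by $\Zhat$ the group of maps $(x,u)\mapsto(x,u+w)$. These two groups commute and act on every Cayley graph of $G$.

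Fix two isomorphic graphs $\Gamma=\Cay(G,S)$ and $\Gamma'=\Cay(G,T)$. For $r\in R$ put
\[
S_r=\{u\in\Z_p \mid (r,u)\in S\},
\]
and define $T_r$ in the same way. Thus $\Gamma$ has an arc from $(x,u)$ to $(y,v)$ exactly when $v-u\in S_{x^{-1}y}$.

We must show that $T$ is an image of $S$ under $\Aut(G)$. In doing so we may compose an isomorphism $\phi\colon\Gamma\to\Gamma'$ with automorphisms of $\Gamma$ and of $\Gamma'$. We may also replace $\phi$ and $T$ by $\mu\phi$ and $\mu(T)$, for any $\mu\in\Aut(G)$.

\begin{de}
A permutation of $G$ is \emph{fibrewise affine} if it has the form
\begin{equation}\label{affine}
(x,u)\longmapsto\bigl(\pi(x),\,\lambda(x)u+t(x)\bigr),
\end{equation}
where $\pi\in\Sym(R)$, $\lambda\colon R\to\Z_p\setminus\{0\}$ and $t\colon R\to\Z_p$. These permutations form a group $W$, which contains $\hat R$ and $\Zhat$.
\end{de}

\section{Basic ideas}\label{ideas}

Choose Sylow $p$-subgroups $P$ of $\Aut(\Gamma)$ and $P'$ of $\Aut(\Gamma')$, both containing $\Zhat$. Their orbits are unions of fibres.

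\begin{lem}\label{sylow}
There is an isomorphism $\phi\colon\Gamma\to\Gamma'$ with $\phi P\phi^{-1}=P'$. If a fibre $B_x$ is an orbit of $P$, then $\phi(x,u)=(x',\lambda u+t)$ for all $u\in\Z_p$, where $x'$, $t$ and $\lambda\ne0$ depend only on $x$.
\end{lem}

\begin{proof}
The first assertion follows from the conjugacy of the Sylow $p$-subgroups of $\Aut(\Gamma')$. The set $\phi(B_x)$ is an orbit of $P'$ of length $p$, hence a fibre $B_{x'}$. Since $p^2\nmid p!$, the groups $P$ and $P'$ induce only the translations on $B_x$ and $B_{x'}$, respectively. So $\phi$ conjugates the translation of $B_x$ by $1$ to the translation of $B_{x'}$ by some $\lambda\neq0$, which is the second assertion.
\end{proof}

For both choices of $R$, every involution $z$ is central and $R/\langle z\rangle\cong\Z_2^2$.

\begin{de}
A \emph{frame} of $R$ is a triple $(z,a,b)$ in which $z$ is an involution and $a,b$ lie in distinct nontrivial cosets of $\langle z\rangle$.
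\end{de}

The frames of $\Z_2^3$ are its ordered bases. In a frame of $Q$, the elements $a,b$ generate $Q$ and satisfy the defining relations $a^2=b^2=z$, $z^2=1$, $ba=abz$. Hence in both cases \emph{$\Aut(R)$ is transitive on frames}.

Let $L\le\Sym(R)$ be the group of left multiplications of $R$.

\begin{lem}\label{eight}
Let $\pi\in\Sym(R)$ fix $1$, and suppose that $\langle L,\pi^{-1}L\pi\rangle$ is a $2$-group. Then there are a frame $(z,a,b)$ and $\sigma\in\Aut(R)$ such that $\sigma\pi$ is either the identity or the transposition of $ab$ and $abz$.
\end{lem}

\begin{proof}
Take an involution $\zeta$ in the centre of this $2$-group. Both $\zeta$ and $\pi\zeta\pi^{-1}$ commute with $L$, so they are the right multiplications by some involutions $z$ and $z'$ of $R$. Thus $\pi(xz)=\pi(x)z'$ for all $x$, and $\pi$ maps the cosets of $\langle z\rangle$ onto those of $\langle z'\rangle$.

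Extend $z$ to a frame $(z,a,b)$. As $\pi(1)=1$, the triple $(z',\pi(a),\pi(b))$ is also a frame, and some $\sigma\in\Aut(R)$ takes it to $(z,a,b)$. Now $\sigma\pi$ fixes $1,a,b$ and commutes with multiplication by $z$, so it fixes $z,az,bz$ too. The only elements left are $ab$ and $abz$.
\end{proof}

\section{Main result for $p>8$}\label{large}

If $p>8$, then $|G|<p^2$, so every orbit of $P$ is a fibre and the isomorphism of Lemma \ref{sylow} is fibrewise affine. For these primes, Theorem \ref{main} therefore follows from the next proposition, which does not assume that $p>8$.

\begin{prop}\label{affineprop}
If some isomorphism $\phi\colon\Gamma\to\Gamma'$ is fibrewise affine, then $T=\mu(S)$ for some $\mu\in\Aut(G)$.
\end{prop}

The proof has three steps. We use the notation of \eqref{affine} for $\phi$.

\subsection{Step 1}

We first remove the term $t(x)$. Both $\hat R$ and $\phi^{-1}\hat R\phi$ are $2$-subgroups of $\Aut(\Gamma)\cap W$. By Sylow's theorem, after replacing $\phi$ by $\phi\alpha$ for a suitable $\alpha\in\Aut(\Gamma)\cap W$, they generate a $2$-group $H$. The group induced by $H$ on the set of fibres is $\langle L,\pi^{-1}L\pi\rangle$, so this is a $2$-group as well.

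Each orbit of $H$ is a union of sets $R\times\{u\}$, and its length is a power of $2$. Since $16\nmid 8p$, one of the orbits is a single set $R\times\{u_0\}$. Its image under $\phi$ is $\hat R$-invariant, so it equals $R\times\{v_0\}$ for some $v_0$.

Composing $\phi$ on both sides with elements of $\Zhat$, we arrange that $u_0=v_0=0$, that is, $t=0$. Composing it on the left with an element of $\hat R$, we also arrange that $\pi(1)=1$. Neither change affects $\pi^{-1}L\pi$.

\subsection{Step 2}

Take $(z,a,b)$ and $\sigma$ from Lemma \ref{eight}, and put $c=ab$. After applying the automorphism $(x,u)\mapsto(\sigma(x),\lambda(1)^{-1}u)$ of $G$ to $\phi$ and $T$, we have
\[
\phi(x,u)=(\pi(x),\lambda(x)u),\qquad \lambda(1)=1,
\]
where $\pi$ is the identity or the transposition of $c$ and $cz$. As $\phi$ is an isomorphism,
\begin{equation}\label{arcs}
v-u\in S_{x^{-1}y}\iff \lambda(y)v-\lambda(x)u\in T_{\pi(x)^{-1}\pi(y)}
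\end{equation}
for all $x,y\in R$ and $u,v\in\Z_p$. Setting $v=0$ gives
\begin{equation}\label{key}
T_{\pi(x)^{-1}\pi(y)}=\lambda(x)S_{x^{-1}y},
\end{equation}
and in particular, for $x=1$,
\begin{equation}\label{base}
T_{\pi(y)}=S_y.
\end{equation}
If $\pi$ is the identity, then \eqref{base} says that $T=S$.

\subsection{Step 3}

It remains to treat the transposition of $c$ and $cz$.

Suppose first that $\lambda(c)\ne1$. With $x=1$, $y=c$ and $u=v$, condition \eqref{arcs} shows that the truth of $(\lambda(c)-1)u\in T_{cz}$ does not depend on $u$. So the set $T_{cz}$, which equals $S_c$ by \eqref{base}, is $\emptyset$ or $\Z_p$. Since $\pi$ fixes $a$ and $ac$, equation \eqref{key} with $x=a$, $y=ac$ gives $T_c=\lambda(a)S_c=S_c$. Hence $T_c=T_{cz}$, and \eqref{base} yields $T=S$.

Now suppose that $\lambda(c)=1$, and let $r\in R\setminus\{1,z,c,cz\}$. Then $\pi$ fixes $r$ and $cr$. By \eqref{base}, and by \eqref{key} with $x=c$, $y=cr$, we have
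\begin{equation}\label{outside}
T_r=S_r=T_{rz}.
\end{equation}
Let $\tau\in\Aut(R)$ take the frame $(z,a,b)$ to the frame $(z,az,b)$. It agrees with $\pi$ on $\{1,z,c,cz\}$, and it sends every other $r$ to $r$ or $rz$. By \eqref{base} and \eqref{outside}, $T_{\tau(r)}=S_r$ for all $r\in R$. So the automorphism $(x,u)\mapsto(\tau(x),u)$ of $G$ takes $S$ to $T$, and Proposition \ref{affineprop} is proved. \qed

\section{Main result for $p=5$ and $7$}\label{small}

Let $p\in\{5,7\}$. If every orbit of $P$ is a fibre, then Lemma \ref{sylow} and Proposition \ref{affineprop} apply as before. We may therefore assume that $P$ has a longer orbit. As $p^3>8p$, this orbit is $Y\times\Z_p$ for some $Y\subset R$ with $|Y|=p$. There are only $8-p<p$ other fibres, so each $B_x$ with $x\notin Y$ is an orbit of $P$.

\begin{lem}\label{count}
If a function on $R$ is constant on $x^{-1}Y$ for each $x\in R\setminus Y$, then it is constant on $R\setminus\{1\}$.
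\end{lem}

\begin{proof}
Any two of the sets $x^{-1}Y$ meet, because $2p>8$. So it is enough to show that they cover $R\setminus\{1\}$. If $r$ belongs to none of them, then $x\notin Y$ implies $xr\notin Y$, and $R\setminus Y$ is a union of left cosets of $\langle r\rangle$. Since $|R\setminus Y|$ is odd, this forces $r=1$.
\end{proof}

\begin{lem}\label{uniform}
The sets $S_r$ with $r\ne1$ are all equal.
\end{lem}

\begin{proof}
Let $x\notin Y$. A vertex $(y,v)$ has $|S_{x^{-1}y}|$ in-neighbours in $B_x$. This number is the same for all $y\in Y$, because $P$ preserves $B_x$ and is transitive on $Y\times\Z_p$. By Lemma \ref{count}, the sets $S_r$ with $r\ne1$ have a common size $m$. If $m=0$ or $m=p$ we are done, so assume that $0<m<p$.

Since $\Zhat$ is a proper subgroup of the $p$-group $P$, it is normalized by some $g\in P\setminus\Zhat$. As $p\nmid|\Aut(\Z_p)|$, the element $g$ centralizes $\Zhat$. Hence $g(x,u)=(\gamma(x),u+t(x))$ for some $\gamma\in\Sym(R)$ and $t\colon R\to\Z_p$. Because $g$ preserves arcs,
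\begin{equation}\label{shift}
S_{\gamma(x)^{-1}\gamma(y)}=S_{x^{-1}y}+t(y)-t(x)\qquad(x,y\in R).
\end{equation}
Let $s(r)\in\Z_p$ be the sum of the elements of $S_r$. Then
\[
s\bigl(\gamma(x)^{-1}\gamma(y)\bigr)=s(x^{-1}y)+m\bigl(t(y)-t(x)\bigr),
\]
by \eqref{shift} if $y\ne x$ and trivially if $y=x$. Fix $x$ and sum over $y\in R$. The total $\sum_r s(r)$ occurs on both sides, and $m$ is invertible in $\Z_p$, so $8t(x)=\sum_y t(y)$. Thus $t$ is constant.

Since $g\notin\Zhat$, it follows that $\gamma$ is not the identity. It has $p$-power order and fixes every $x\notin Y$, so it is a $p$-cycle on $Y$. For $x\notin Y$, equation \eqref{shift} now reads $S_{x^{-1}\gamma(y)}=S_{x^{-1}y}$. So the function $r\mapsto S_r$ is constant on $x^{-1}Y$, and Lemma \ref{count} completes the proof.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $\phi$ be as in Lemma \ref{sylow}. Then $P'$ also has an orbit of length $p^2$, so Lemma \ref{uniform} holds for $T$ as well. Write $S_r=U$ and $T_r=V$ for $r\neq1$.

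Some fibre is an orbit of $P$, and by Lemma \ref{sylow} the map $\phi$ takes it affinely onto a fibre. Compose $\phi$ on both sides with left multiplications of $G$, and apply an automorphism $(x,u)\mapsto(x,ku)$ to $\phi$ and $T$, which only rescales $T_1$ and $V$. In this way we may assume that $\phi$ fixes $B_1$ pointwise. Then $S_1=T_1$.

Choose $r\ne1$ and write $\phi(r,0)=(r',w)$, so that $r'\neq1$. The vertex $(r,0)$ of $\Gamma$ and the vertex $(r',w)$ of $\Gamma'$ have the same out-neighbours in $B_1$ and the same in-neighbours in $B_1$. This says that
\[
U=w+V\qquad\text{and}\qquad -U=w-V.
\]
Hence $V+w=U=V-w$, so $V$ is invariant under translation by $2w$. As $p$ is odd, $V$ is also invariant under translation by $w$. Therefore $U=V$ and $S=T$, which proves Theorem \ref{main}. \qed

\end{document}
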